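\documentclass[reqno]{amsart}
\usepackage{amscd,amssymb}

\theoremstyle{plain}
\newtheorem*{mthm}{Theorem}
\newtheorem*{wthm}{Wehrung's Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\setm}[2]{\{\,#1\mid#2\,\}}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\J}{J}

\begin{document}

\title[Ideal lattices of regular rings]
{A short proof of the representation of algebraic distributive lattices
with $\aleph_1$ compact elements by regular rings}
\author{Claude}
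\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a result of F.~Wehrung:

\begin{mthm}
Let $K$ be a division ring. If an algebraic distributive lattice $D$ has no
more than $\aleph_1$ compact elements, then some von~Neumann regular
$K$-algebra has its lattice of two-sided ideals isomorphic to $D$.
\end{mthm}

We also recover his refinement for the case where the top of $D$ is compact:
the algebra is then a directed union of unital, regular, V-Boolean
subalgebras.

The construction uses finite powers of a single ring of infinite matrices,
and block diagonal embeddings in which every multiplicity is $0$ or
$\aleph_0$. A change of basis then does the work that previously required
the amalgamation of algebras over a regular subalgebra.
\end{abstract}

\maketitle

\section*{Introduction}

The two-sided ideals of a (von~Neumann) regular ring form an algebraic
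distributive lattice. G.M. Bergman \cite{Berg86} showed that every such
lattice with countably many compact elements arises in this way, and
F.~Wehrung \cite{Wehr99} showed that this fails for $\aleph_2$ compact
elements. The remaining case was settled in \cite[Theorem~5.2]{Wehr00}:

\begin{wthm}
For every division ring $K$ and every algebraic distributive lattice $D$
with at most $\aleph_1$ compact elements, there is a regular $K$-algebra $R$
whose ideal lattice is isomorphic to $D$. When the top of $D$ is compact, $R$
can be obtained as a direct limit, along unital embeddings, of unital,
regular, V-Boolean $K$-algebras.
\end{wthm}

The only earlier proof known to us is the original one. It combines
P.M. Cohn's theorem on amalgamation over a regular subalgebra \cite{Cohn59}
with an embedding of arbitrary algebras into V-simple ones, and deduces an
amalgamation theorem with prescribed ideal lattices. This is applied along a
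lower finite $2$-lattice of size $\aleph_1$ \cite{Dito84,Dobb86}, after the
semilattice of compact elements has been written as a direct limit of finite
Boolean semilattices \cite{GoWe01}.

Our proof, see Theorem~\ref{T:Repr}, uses none of these results. Let $E$ be
the endomorphism ring of a vector space of dimension $\aleph_0$. With a finite
distributive subsemilattice $L$ of compact elements we associate a product of
copies of $E$, one for each join-irreducible element of $L$. When $L$ is
enlarged, the old factor indexed by $p$ is repeated $\aleph_0$ times along the
diagonal of each new factor indexed by some $q\leq p$. Such embeddings are
unique up to a change of basis, and they are closed under composition because
$\aleph_0+\aleph_0=\aleph_0\cdot\aleph_0=\aleph_0$. Hence any square of them
can be made to commute by a change of basis on one side, see
Corollary~\ref{C:Fact}. This is all that an induction of length $\omega_1$
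requires.

Several ideas are borrowed. Lemma~\ref{L:EP}, which we prove in full, is due
to Yu.L. Ershov \cite{Ersh77} and P.~Pudl\'ak \cite[Fact~4]{Pudl85}. Bergman
\cite{Berg86} builds his rings from finite products of finite matrix rings.
Correcting block diagonal maps by inner automorphisms is familiar from
G.A. Elliott's work \cite{Elli76}, whose realization theorem was extended to
size $\aleph_1$ by K.R. Goodearl and D.E. Handelman \cite{GoHa86}. Placing a
new chain above a cofinal chain, as in Lemma~\ref{L:Step}, is also how the
lattices of \cite{Dito84,Dobb86} are built. Finally, infinite repetition is
used in \cite[Proposition~2.3]{Wehr00} to give nonzero elements large rank.
Our contribution is the observation that infinite repetition also makes the
amalgamation theory unnecessary.

\section{Basic concepts}\label{S:Basic}

\subsection*{Lattices, semilattices}

An element $s$ of a complete lattice is \emph{compact}, if $s\leq\bigvee X$
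always implies $s\leq\bigvee Y$ for some finite $Y\subseteq X$. The lattice is
\emph{algebraic}, if each of its elements is a join of compact elements.

For a finite distributive lattice $L$, we write $\J(L)$ for the set of its
(nonzero) join-irreducible elements. Each element of $L$ is the join of the
members of $\J(L)$ below it. Each $p\in\J(L)$ is \emph{join-prime} in $L$: if
$X\subseteq L$ and $p\leq\bigvee X$, then $p$ lies below a member of $X$.

\emph{Up to the statement of Theorem~\textup{\ref{T:Repr}}, we fix an
algebraic distributive lattice $D$ whose top, $1$, is compact.} Let $S$ be the
set of compact elements of $D$. Let $\LL$ be the set of all finite subsets of
$S$ that contain $0$ and $1$, are closed under joins, and are distributive
lattices in the induced order. Their meets need not agree with those of $D$.

\begin{lemma}[Ershov, Pudl\'ak]\label{L:EP}
Each finite subset $F$ of $S$ is contained in a member of $\LL$.
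\end{lemma}

\begin{proof}
We may assume that $0,1\in F$. The sublattice $P$ of $D$ generated by $F$ is
distributive, hence finite. The families $c=(c_p)_{p\in\J(P)}$ with
$c_p\in S$ and $c_p\leq p$ form an upward directed set. For each of them,
define $h_c\colon P\to S$ by
\[
h_c(a)=\bigvee\setm{c_p}{p\in\J(P),\ p\leq a}.
\]
By join-primeness, $h_c$ preserves joins. For fixed $a$, the elements $h_c(a)$
increase with $c$, and their join is $a$ because $D$ is algebraic. So a large
enough $c$ satisfies the finitely many conditions
\[
h_c(a)=a\quad(a\in F),\qquad
h_c(a)\nleq b\quad(a,b\in P,\ a\nleq b).
\]
As $h_c(b)\leq b$, the map $h_c$ is then an order-embedding. Thus
$F\subseteq h_c[P]\in\LL$.
\end{proof}

\subsection*{Rings, algebras}

A ring $R$, possibly without unit, is \emph{regular}, if $x\in xRx$ for all
$x\in R$. Its lattice of two-sided ideals is written $\Id R$.

We fix a division ring $K$. As in \cite{Wehr00}, a \emph{$K$-algebra} is a
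ring with a $K$-bimodule structure such that $\lambda(xy)=(\lambda x)y$,
$(x\lambda)y=x(\lambda y)$, and $(xy)\lambda=x(y\lambda)$. For a unital ring,
this amounts to a unital homomorphism from $K$, whose image need not be
central. We call an automorphism of a unital $K$-algebra \emph{inner}, if it
is conjugation by an invertible element that commutes with $K$.

The superscript $(\omega)$ denotes a direct sum of $\aleph_0$ copies of a
module or of a map. Let $V$ be the $K$-bimodule $K^{(\omega)}$, and let $E$ be
the ring of endomorphisms of $V$ as a right vector space. Left multiplication
by scalars makes $E$ a unital $K$-algebra. It is regular, since all subspaces
of $V$ have complements.

If $y\in E$ has infinite rank, then its image is isomorphic to $V$. So $y=bc$,
where $b\in E$ is one-to-one, hence left invertible, and $c\in E$ is onto,
hence right invertible. Consequently, for every ring $Q$ containing $E$ as a
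unital subring,
\begin{equation}\label{Eq:Rank}
y\in E\text{ has infinite rank}\quad\Longrightarrow\quad
1\in EyE\ \text{ and }\ yQ=bQ\cong Q_Q.
\end{equation}

\section{Standard embeddings}\label{S:Std}

\begin{notation}
For $L\in\LL$, let $E_L$ be the regular $K$-algebra $E^{\J(L)}$. For
$x\in E_L$, put
\[
\nm{x}=\bigvee\setm{p\in\J(L)}{x_p\neq0}\in L.
\]
\end{notation}

Every element of $L$ has the form $\nm{x}$, we have $\nm{x}=0$ exactly when
$x=0$, and
\begin{equation}\label{Eq:Norm}
\nm{x-y}\leq\nm{x}\vee\nm{y},\qquad
\nm{xy}\leq\nm{x},\qquad\nm{xy}\leq\nm{y}.
\end{equation}

\begin{definition}\label{D:Std}
Let $L\subseteq M$ in $\LL$. A map $f\colon E_L\to E_M$ is \emph{standard}, if
there are isomorphisms of $K$-bimodules
\[
t_q\colon\bigoplus_{p\in\J(L),\ p\geq q}V^{(\omega)}\longrightarrow V,
\qquad\text{for }q\in\J(M),
\]
such that, for all $x\in E_L$ and $q\in\J(M)$,
\begin{equation}\label{Eq:Std}
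f(x)_q=t_q\circ\Bigl(\bigoplus_{p\in\J(L),\ p\geq q}x_p^{(\omega)}\Bigr)
\circ t_q^{-1}.
\end{equation}
\end{definition}

\begin{lemma}\label{L:Rank}
Let $f\colon E_L\to E_M$ be standard, let $x\in E_L$, and let $q\in\J(M)$.
Then $f(x)_q$ has infinite rank if $q\leq\nm{x}$, and is zero otherwise.
Furthermore, $\nm{f(x)}=\nm{x}$, and $f$ is a unital embedding of
$K$-algebras.
\end{lemma}

\begin{proof}
As $q$ is join-prime in $M$, we have $q\leq\nm{x}$ if and only if $x_p\neq0$
for some $p\geq q$. So \eqref{Eq:Std} gives the first assertion. Hence
$\nm{f(x)}$ is the join of all $q\in\J(M)$ below $\nm{x}$, which is $\nm{x}$.
By \eqref{Eq:Std}, $f$ is a unital homomorphism of $K$-algebras, and its
kernel is zero since it preserves $\nm{\cdot}$.
\end{proof}

\begin{lemma}\label{L:Std}
Let $L\subseteq M\subseteq N$ in $\LL$.
\begin{enumerate}
\item There is a standard map $E_L\to E_M$.
\item If $f$ is one such map, then the standard maps $E_L\to E_M$ are exactly
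the maps $\gamma\circ f$, for $\gamma$ an inner automorphism of $E_M$.
\item If $f\colon E_L\to E_M$ and $g\colon E_M\to E_N$ are standard, then so
is $g\circ f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each $q\in\J(M)$ lies below $1=\bigvee\J(L)$, hence below some
$p\in\J(L)$. So the domain required of $t_q$ is a direct sum of $\aleph_0$
copies of $K$, as is $V$.

(ii) The possible choices for $t_q$ are obtained from any one of them by
composing with the bimodule automorphisms of $V$. These are exactly the
invertible elements of $E$ that commute with $K$.

(iii) Let $r\in\J(N)$. By \eqref{Eq:Std} for $g$ and for $f$, a bimodule
isomorphism independent of $x$ conjugates $g(f(x))_r$ to
\[
\bigoplus_{q\in\J(M),\ q\geq r}
\Bigl(\bigoplus_{p\in\J(L),\ p\geq q}x_p^{(\omega)}\Bigr)^{(\omega)}.
\]
Here $x_p$ occurs $\aleph_0$ times if $r\leq q\leq p$ for some $q\in\J(M)$,
and does not occur otherwise. Since $p$ is a join of members of $\J(M)$ and
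$r$ is join-prime in $N$, such a $q$ exists if and only if $r\leq p$.
\end{proof}

\begin{corollary}\label{C:Fact}
Let $L\subseteq M\subseteq N$ in $\LL$, and let $g\colon E_L\to E_M$ and
$k\colon E_L\to E_N$ be standard. Then $k=h\circ g$ for some standard
$h\colon E_M\to E_N$.
\end{corollary}

\begin{proof}
Take any standard $h'\colon E_M\to E_N$. Both $h'\circ g$ and $k$ are
standard, so $k=\gamma\circ h'\circ g$ with $\gamma$ inner. Put
$h=\gamma\circ h'$.
\end{proof}

\section{Intermediate V-Boolean algebras}\label{S:VBool}

This section serves only to obtain the V-Boolean subalgebras in
Theorem~\ref{T:Repr}(ii). The terminology is that of \cite{Wehr00}.

\begin{definition}
A unital, regular $K$-algebra $Q$ is \emph{V-simple}, if $yQ\cong Q_Q$ for all
nonzero $y\in Q$, and $Q_Q$ is the direct sum of two nonzero principal right
ideals. A $K$-algebra isomorphic to a finite product of V-simple ones is
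\emph{V-Boolean}.
\end{definition}

\begin{proposition}\label{P:VBool}
The image of a standard map $f\colon E_L\to E_M$ is contained in a V-Boolean
unital subalgebra of $E_M$.
\end{proposition}

\begin{proof}
Choose a bimodule isomorphism $t\colon V^{(\omega)}\to V$, and define a unital
embedding $\sigma\colon E\to E$ by
$\sigma(x)=t\circ x^{(\omega)}\circ t^{-1}$. The direct limit $Q$ of
$E\xrightarrow{\sigma}E\xrightarrow{\sigma}\cdots$ is regular. Each nonzero
$y\in Q$ has infinite rank in one of the copies of $E$, so $yQ\cong Q_Q$ by
\eqref{Eq:Rank}. Also, $Q=eQ\oplus(1-e)Q$ for an idempotent $e\neq0,1$ of $E$.
Thus $Q$ is V-simple.

Let $\tau\colon E_L\to E_L$ apply $\sigma$ to each coordinate. The direct
limit of $E_L\xrightarrow{\tau}E_L\xrightarrow{\tau}\cdots$ is the V-Boolean
algebra $Q^{\J(L)}$. Since $\aleph_0\cdot\aleph_0=\aleph_0$, the map
$f\circ\tau$ is standard. By Lemma~\ref{L:Std}(ii),
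$f=\gamma\circ f\circ\tau$ for an automorphism $\gamma$ of $E_M$. The
embeddings $f_n=\gamma^n\circ f$ satisfy $f_{n+1}\circ\tau=f_n$, so they
induce a unital embedding of $Q^{\J(L)}$ into $E_M$. Its image contains that
of $f_0=f$.
\end{proof}

\section{The representation theorem}\label{S:Repr}

\begin{definition}
A \emph{cell} is a $K$-algebra $B$, given together with some $L_B\in\LL$ and
an isomorphism $B\cong E_{L_B}$. Coordinates, $\nm{\cdot}$, and standard maps
are carried over to cells through these isomorphisms. For cells $B$ and $C$,
we write $B\prec C$, if $L_B\subseteq L_C$, $B\subseteq C$, and the inclusion
map is standard. A nonempty set $\BB$ of cells is \emph{directed}, if for all
$B,B'\in\BB$ there is $C\in\BB$ with $B\prec C$ and $B'\prec C$.
\end{definition}

The relation $\prec$ is transitive, by Lemma~\ref{L:Std}(iii).

\begin{lemma}\label{L:Step}
Let $s\in S$. Every countable directed set $\BB$ of cells extends to a
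countable directed set of cells that has a member $C$ with $s\in L_C$.
\end{lemma}

\begin{proof}
As $\BB$ is countable and directed, it contains a sequence
$B_0\prec B_1\prec\cdots$ such that each $B\in\BB$ satisfies $B\prec B_n$ for
some $n$. By Lemma~\ref{L:EP}, there are $M_0\subseteq M_1\subseteq\cdots$ in
$\LL$ with $L_{B_n}\cup\{s\}\subseteq M_n$. Choose any standard maps
$g_n\colon B_n\to E_{M_n}$. The restriction of $g_{n+1}$ to $B_n$ is standard,
so Corollary~\ref{C:Fact} provides standard maps $h_n$ that make the following
diagram commute:
\[
\begin{CD}
E_{M_0} @>{h_0}>> E_{M_1} @>{h_1}>> E_{M_2} @>{h_2}>> \cdots\\
@A{g_0}AA @A{g_1}AA @A{g_2}AA\\
B_0 @>{\subseteq}>> B_1 @>{\subseteq}>> B_2 @>{\subseteq}>> \cdots
\end{CD}
\]
The maps $g_n$ embed $\bigcup_nB_n$ into the direct limit of the top row.
After renaming the elements of that limit, this embedding is an inclusion. Let
the cell $C_n$ be the copy of $E_{M_n}$ in the limit. Then
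$B_n\prec C_n\prec C_{n+1}$ for all $n$, and $\BB\cup\setm{C_n}{n<\omega}$ is
as required.
\end{proof}

\begin{theorem}[Wehrung]\label{T:Repr}
For every division ring $K$ and every algebraic distributive lattice $D$ with
at most $\aleph_1$ compact elements, there is a regular $K$-algebra $R$ such
that
\begin{enumerate}
\item $\Id R\cong D$;
\item if the top of $D$ is compact, then $R$ is unital, and it is the directed
union of a family of regular, V-Boolean, unital subalgebras.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{\textit{Case 1.}} The top of $D$ is compact.
\smallskip

Write $S=\setm{s_\xi}{\xi<\omega_1}$, with repetitions allowed. We define an
increasing sequence of countable directed sets of cells $\BB_\xi$, for
$\xi<\omega_1$. Let $\BB_0$ consist of the copies of $E_{\{0,1\}}$ in the
direct limit of a sequence $E_{\{0,1\}}\to E_{\{0,1\}}\to\cdots$ of standard
maps. Obtain $\BB_{\xi+1}$ by applying Lemma~\ref{L:Step} to $s_\xi$ and
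$\BB_\xi$, and take unions at limit ordinals.

The set $\BB=\bigcup_{\xi<\omega_1}\BB_\xi$ is directed, so the union $R$ of
its members is a unital, regular $K$-algebra. By Lemma~\ref{L:Rank}, the maps
$\nm{\cdot}$ on the cells combine into one map $R\to S$. It satisfies
\eqref{Eq:Norm}, and it is onto, because each $s_\xi$ lies in $L_C$ for some
$C\in\BB$. For $d\in D$, put
\[
I(d)=\setm{x\in R}{\nm{x}\leq d}.
\]
This is an ideal of $R$, by \eqref{Eq:Norm}. As $\nm{\cdot}$ is onto $S$ and
$D$ is algebraic, $I(d)\subseteq I(d')$ holds if and only if $d\leq d'$.

To prove (i), it remains to show that every ideal $H$ of $R$ has this form.
Put $d=\bigvee\setm{\nm{y}}{y\in H}$, so that $H\subseteq I(d)$, and let
$x\in I(d)$. By compactness,
\[
\nm{x}\leq\nm{y_1}\vee\dots\vee\nm{y_n},
\qquad\text{for some }y_1,\dots,y_n\in H.
\]
Choose $B\prec C$ in $\BB$ with $x,y_1,\dots,y_n\in B$, and take coordinates
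in $C$. Let $q\in\J(L_C)$ be such that $x_q\neq0$. Then $q\leq\nm{x}$, so
$q\leq\nm{y_k}$ for some $k$, by join-primeness. By Lemma~\ref{L:Rank},
$(y_k)_q$ has infinite rank. Hence, by \eqref{Eq:Rank}, the ideal $H\cap C$ of
$C$ contains the whole $q$-th factor of $C$. As this holds whenever
$x_q\neq0$, we get $x\in H$. Thus $H=I(d)$.

For (ii), consider the V-Boolean unital subalgebras of $R$ that are contained
in a member of $\BB$. By Proposition~\ref{P:VBool}, each member of $\BB$ is
contained in one of them. So they form a directed family with union $R$.

\smallskip
\noindent\textbf{\textit{Case 2.}} The top of $D$ is not compact.
\smallskip

Let $D'$ be $D$ with a new top added. This lattice is algebraic and
distributive, and its compact elements are those of $D$ and the new top.
Case~1 gives a unital, regular $K$-algebra $R'$ with $\Id R'\cong D'$. Let $R$
be the ideal of $R'$ corresponding to the top of $D$; it is a $K$-algebra.
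For $x\in R$, choose $y\in R'$ with $xyx=x$. Then, for all $r\in R'$,
\[
x=x(yxy)x\in xRx,\qquad xr=x(yxr)\in xR,\qquad rx=(rxy)x\in Rx.
\]
So $R$ is regular, and its ideals are exactly the ideals of $R'$ contained in
$R$. Therefore $\Id R\cong D$.
\end{proof}

The lattice-theoretical consequence is drawn as in
\cite[Corollary~5.3]{Wehr00}.

\begin{corollary}
Every algebraic distributive lattice $D$ with at most $\aleph_1$ compact
elements occurs, up to isomorphism, as the congruence lattice of a sectionally
complemented modular lattice, which can be chosen bounded if the top of $D$ is
compact.
\end{corollary}

\begin{proof}
The principal right ideals of a regular ring $R$ form a sectionally
complemented modular lattice whose congruence lattice is isomorphic to
$\Id R$, see \cite[Section~4]{Wehr99}. This lattice is bounded when $R$ is
unital. Take $R$ from Theorem~\ref{T:Repr}.
\end{proof}

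\section{Comments}\label{S:Comm}

The bound $\aleph_1$ enters at one point only: it lets us exhaust $S$ while
keeping every $\BB_\xi$ countable, so that $\BB_\xi$ has a cofinal sequence.
Each map $h_n$ in Lemma~\ref{L:Step} then belongs to a single square, and can
be corrected without regard to the others. By \cite{Wehr99}, the bound cannot
be raised.

The use of infinite matrices cannot be avoided. Wehrung
\cite[Corollary~6.1]{Wehr04} found a distributive semilattice of size
$\aleph_1$ that is not the semilattice of finitely generated ideals of any
regular ring of finite stable rank. In particular, Theorem~\ref{T:Repr} fails
for direct limits of finite products of finite matrix rings over $K$.

We have not reproved the amalgamation theorem \cite[Theorem~4.2]{Wehr00},
which deals with arbitrary unital homomorphisms from a regular algebra. The
proof above shows that the representation theorem can be had without it,
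since the construction never needs to leave the class of standard maps.

\end{document}
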